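# The representation dimension of tensor products of bipartite path algebras: a short proof

Claude

*Autonomous unpublished manuscript*

## 1. The theorem, earlier work, and what is new

Except in the appendix, algebras and modules are finite-dimensional over a field $k$. We write $\otimes=\otimes_k$ and $D=\operatorname{Hom}_k(-,k)$. A $\Lambda$-module $M$ is a *generator-cogenerator* if $\Lambda\oplus D\Lambda\in\operatorname{add}M$. Auslander's *representation dimension* $\operatorname{repdim}\Lambda$ is the least global dimension of $\operatorname{End}_\Lambda(M)$ for such $M$. A quiver is *bipartite* if every vertex is a sink or a source.

**Theorem** (Ringel [R, 9.1, 7.4(a), 9.4]). *Let $k$ be any field, let $Q_1,\dots,Q_n$ be finite quivers without oriented cycles, where $n\ge1$, and put $\Lambda=kQ_1\otimes\cdots\otimes kQ_n$.*

*(a) If all $Q_i$ are bipartite, then $\operatorname{repdim}\Lambda\le n+2$.*

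*(b) If all $kQ_i$ are representation-infinite, then $\operatorname{repdim}\Lambda\ge n+2$.*

*In particular, a tensor product of $n$ representation-infinite path algebras of bipartite quivers has representation dimension exactly $n+2$.*

**Earlier work.** The case $n=1$ is due to Auslander [A]. Xi [X] proved that representation dimension is subadditive under tensor products over a perfect field, which gives the upper bound $3n$ here. Rouquier [Ro] found the first algebras of representation dimension greater than $3$. Oppermann [O] proved a general lower bound using lattices over polynomial rings. He also treated the tensor square of the Kronecker algebra.

The simplest proof of the full theorem that I know is Ringel's, although I have not been able to search the literature. For (b), he tensors lattices and invokes Oppermann's theorem. For (a), he proves a criterion for "nicely tiered" algebras and verifies its two hypotheses by analysing path bases and coefficient quivers.

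**What is new.** The contribution is a simpler proof of both bounds.

* The lower bound is proved by counting tuples of almost split sequences. This replaces Oppermann's theorem entirely, and uses no lattices, localization or derived categories.
* For the upper bound, one vanishing statement, (2) below, shows that maps between truncated projectives extend to the projectives themselves. This replaces the whole analysis of coefficient quivers, and lets us treat projectives and injectives together.

In (a), the generator-cogenerator and its layering are Ringel's. The final induction is the usual one for strongly quasi-hereditary algebras [I, R2], and is given in full. In (b), the use of a nonzero product of extensions that $M$ cannot detect is a module version of the "ghost" arguments in [Ro, O]. As in [R], the product is nonzero by the Künneth formula.

### Standard facts

Besides elementary homological algebra and the Krull–Schmidt theorem, we use three textbook results.

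**Künneth formula** ([CE, XI.3], [M, VIII.4]). Let $\Lambda=\Lambda_1\otimes\cdots\otimes\Lambda_n$ and let $A_i,C_i$ be $\Lambda_i$-modules. The external product is an isomorphism of graded vector spaces
$$\bigotimes_i\operatorname{Ext}^*_{\Lambda_i}(C_i,A_i)\;\cong\;\operatorname{Ext}^*_\Lambda\Big(\bigotimes_i C_i,\bigotimes_i A_i\Big).$$
Up to sign, the external product of $\varepsilon_1,\dots,\varepsilon_n$ is the Yoneda product of the classes $A_1\otimes\cdots\otimes A_{i-1}\otimes\varepsilon_i\otimes C_{i+1}\otimes\cdots\otimes C_n$.

**Almost split sequences** ([ARS, V.1]). For each indecomposable non-projective module $C$ there is a non-split exact sequence $\varepsilon:0\to D\operatorname{Tr}C\to B\to C\to0$ such that $\operatorname{Hom}(U,\varepsilon)$ is exact whenever $C$ is not isomorphic to a direct summand of $U$.

**Gabriel's theorem** ([BGP]; valid over every field). The algebra $kQ$ is representation-infinite if and only if there is a nonzero dimension vector $d$ with $\sum_v d_v^2\le\sum_{u\to v}d_ud_v$. The second sum runs over all arrows.

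Given $M$, we write $\Gamma=\operatorname{End}_\Lambda(M)$ and $H=\operatorname{Hom}_\Lambda(M,-)$. The functor $H$ takes values in right $\Gamma$-modules and identifies $\operatorname{add}M$ with the projective ones.

## 2. The upper bound

Let all $Q_i$ be bipartite. A *vertex* of $\Lambda$ is a tuple $x=(x_1,\dots,x_n)$ with $x_i$ a vertex of $Q_i$. It has an idempotent $e_x=\bigotimes e_{x_i}$, a simple module $S(x)=\bigotimes S(x_i)$, a projective $P(x)=\Lambda e_x$ and an injective $I(x)=D(e_x\Lambda)$. Its *tier* $|x|\in\{0,\dots,n\}$ is the number of $x_i$ that are not sinks.

The space $e_y\Lambda e_x$ has as a basis the tuples of paths from $x_i$ to $y_i$. Hence
$$e_x\Lambda e_x=k,\qquad\text{and}\qquad e_y\Lambda e_x\ne0\ \Longrightarrow\ y=x\ \text{ or }\ |y|<|x|. \tag{1}$$
In particular, every module $X$ has submodules $X_{\le t}=\bigoplus_{|x|\le t}e_xX$, and all homomorphisms respect them.

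If $x_i$ is not a sink, then $S(x_i)$ is not projective, so $\operatorname{Hom}(S(x_i),kQ_i)=0$ because $kQ_i$ is hereditary. The Künneth formula therefore gives
$$\operatorname{Ext}^j_\Lambda(S(x),\Lambda)=0\qquad\text{for }j<|x|. \tag{2}$$
Taking $j=0$, the socle of a projective module lies in tier $0$. Taking $j=1$, we get $\operatorname{Ext}^1(P(y)/P(y)_{\le s},P(x))=0$ for $s\ge1$. Thus
$$\text{for } s\ge1,\text{ every map }P(y)_{\le s}\to P(x)\text{ extends to }P(y). \tag{3}$$

### The module

Let $M$ be the multiplicity-free generator-cogenerator with
$$\operatorname{add}M=\operatorname{add}\bigoplus_{t=0}^n(\Lambda\oplus D\Lambda)_{\le t}.$$
A nonzero $I(x)_{\le t}$ is indecomposable, since its socle is simple. For $t\ge1$, the module $P(x)_{\le t}$ is indecomposable, since its endomorphisms are scalars by (1) and (3). The module $P(x)_{\le0}$ is a direct sum of simples $S(z)=I(z)_{\le0}$.

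So each indecomposable summand $N$ of $M$ has one of the following forms, where $t$ is the highest tier in which $N$ is nonzero. Fix one such description of each $N$, and define its *weight* by the table.

| $N$ | range of $t$ | weight $w(N)$ |
|---|---|---|
| $I(x)_{\le t}$ | $\lvert x\rvert\le t\le n$ | $t-\lvert x\rvert$ |
| $P(x)_{\le t}$ | $1\le t\le\lvert x\rvert$ | $t-\lvert x\rvert+n+1$ |

Then $0\le w(N)\le n+1$. The proper submodule $N^-=N_{\le t-1}$ belongs to $\operatorname{add}M$.

**Lemma.** *Let $f:N'\to N$ be a map between indecomposable summands of $M$ whose image is not contained in $N^-$. Then $f$ is an isomorphism or $w(N')>w(N)$.*

*Proof.* Let $N=X_{\le t}$ and $N'=Y_{\le s}$ be the fixed descriptions, with $X\in\{P(x),I(x)\}$ and $Y\in\{P(y),I(y)\}$. Since $f$ is nonzero in tier $t$, we have $s\ge t$.

*Case 1: $(Y,X)$ is $(P(y),P(x))$ or $(I(y),I(x))$.* By (3) or by injectivity, $f$ extends to a nonzero element of $\operatorname{Hom}(Y,X)\cong e_y\Lambda e_x$. By (1), the difference $w(N')-w(N)=(s-t)+(|x|-|y|)$ is positive unless $s=t$ and $y=x$. In that case $f$ is a nonzero scalar.

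*Case 2: $Y=P(y)$ and $X=I(x)$.* Here $w(N')\ge s+1>t\ge w(N)$.

*Case 3: $Y=I(y)$ and $X=P(x)$.* The image of $f$ meets the socle of $P(x)$, so $f$ is nonzero in tier $0$. The tier $0$ part of $N'$ lies in its simple socle, so $f$ is injective. The inclusion $N'\subseteq I(y)$ therefore extends along $f$ to a map $N\to I(y)$, whose image lies in $I(y)_{\le t}\subseteq N'$. So $f$ splits. Since $N$ is indecomposable, $f$ is an isomorphism. ∎

### Proof of (a)

The simple $\Gamma$-modules are the tops $S_N$ of the projectives $HN$. We show by downward induction on the weight that
$$\operatorname{pd}S_N\le n+2-w(N).$$
The component of $\operatorname{rad}HN$ at a summand $N'$ consists of the non-isomorphisms $N'\to N$. Thus $\operatorname{rad}HN$ contains the projective module $H(N^-)$. By the Lemma, every composition factor $S_{N'}$ of the quotient has $w(N')>w(N)$. There are no such factors if $w(N)=n+1$, and otherwise each has projective dimension at most $n+1-w(N)$ by induction.

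Hence $\operatorname{pd}\operatorname{rad}HN\le n+1-w(N)$, which proves the claim. It follows that $\operatorname{gldim}\Gamma\le n+2$. ∎

## 3. The lower bound

**Proposition.** *Suppose that each of the algebras $\Lambda_1,\dots,\Lambda_n$, where $n\geq 1$, has infinitely many non-isomorphic indecomposable modules of bounded dimension. Then $\Lambda=\Lambda_1\otimes\cdots\otimes\Lambda_n$ has representation dimension at least $n+2$.*

*Proof.* Let $M$ be any generator-cogenerator for $\Lambda$.

Only finitely many indecomposable $\Lambda_i$-modules are projective, and a minimal projective presentation shows that $\dim D\operatorname{Tr}C\le(\dim\Lambda_i)^2\dim C$. So there is a number $b$ such that each $\Lambda_i$ has infinitely many almost split sequences whose two end terms have dimension at most $b$ and whose right-hand terms are pairwise non-isomorphic. Put
$$c=b^{n-1}\dim M,\qquad m=nc+1,$$
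and choose a set $\mathcal E_i$ of $m$ of these sequences for each $i$.

Consider a tuple $(\varepsilon_1,\dots,\varepsilon_n)\in\mathcal E_1\times\cdots\times\mathcal E_n$, with $\varepsilon_i:0\to A_i\to B_i\to C_i\to0$. Put
$$Y_i=A_1\otimes\cdots\otimes A_i\otimes C_{i+1}\otimes\cdots\otimes C_n\qquad(0\le i\le n).$$
Tensoring $\varepsilon_i$ with $W_i=\bigotimes_{j<i}A_j\otimes\bigotimes_{j>i}C_j$ gives an exact sequence of $\Lambda$-modules
$$\eta_i:\quad0\to Y_i\to E_i\to Y_{i-1}\to0.$$
These splice to an exact sequence
$$\eta:\quad0\to Y_n\to E_n\to\cdots\to E_1\to Y_0\to0.$$
No $\varepsilon_i$ splits, so the Künneth formula gives $[\eta]\ne0$ in $\operatorname{Ext}^n_\Lambda(Y_0,Y_n)$.

**Step 1: for some tuple, all the sequences $H\eta_i$ are exact.**

Fix $i$ and all $\varepsilon_j$ with $j\ne i$. This fixes the module $W_i$ over $\Lambda'=\bigotimes_{j\ne i}\Lambda_j$. Put $U=DW_i\otimes_{\Lambda'}M$, a $\Lambda_i$-module of dimension at most $c$. Tensor-Hom adjunction gives isomorphisms, natural in the $\Lambda_i$-module $Z$,
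$$\operatorname{Hom}_\Lambda(M,Z\otimes W_i)\cong\operatorname{Hom}_\Lambda\big(M,\operatorname{Hom}_k(DW_i,Z)\big)\cong\operatorname{Hom}_{\Lambda_i}(U,Z).$$
Thus $H\eta_i\cong\operatorname{Hom}_{\Lambda_i}(U,\varepsilon_i)$, which is exact unless $C_i$ is a summand of $U$. But $U$ does not depend on $\varepsilon_i$, and it has at most $c$ indecomposable summands. So exactness fails for at most $c$ choices of $\varepsilon_i$.

Now let $i$ and the other $\varepsilon_j$ vary. The number of tuples for which some $H\eta_i$ is not exact is at most $nc\,m^{n-1}<m^n$. Hence at least one of the $m^n$ tuples has the required property. Fix such a tuple.

**Step 2: $\operatorname{gldim}\Gamma\ge n+2$.**

By Step 1, $H\eta$ is an exact sequence of $\Gamma$-modules. Since $\Lambda\in\operatorname{add}M$, the functor $G=\operatorname{Hom}_\Gamma(H\Lambda,-)$ from $\Gamma$-modules to $\Lambda$-modules is exact, and $GHX\cong\operatorname{Hom}_\Lambda(\Lambda,X)\cong X$ naturally in $X$. So $G$ induces a homomorphism of Yoneda Ext groups sending $[H\eta]$ to $[\eta]\neq0$. Therefore
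$$\operatorname{Ext}^n_\Gamma(HY_0,HY_n)\ne0.$$

An injective copresentation $0\to Y_0\to I^0\to I^1$ gives an exact sequence of $\Gamma$-modules
$$0\to HY_0\to HI^0\to HI^1\to F\to0.$$
Its two middle terms are projective, because $D\Lambda\in\operatorname{add}M$. Hence
$$\operatorname{Ext}^{n+2}_\Gamma(F,HY_n)\cong\operatorname{Ext}^n_\Gamma(HY_0,HY_n)\ne0.\qquad∎$$

### Proof of (b)

*Suppose $k$ is infinite.* It is classical that a representation-infinite $kQ$ satisfies the hypothesis of the Proposition. We recall Tits's argument. Take $d$ as in Gabriel's theorem. The group $\prod_v GL_{d_v}(\bar k)$, of dimension $\sum d_v^2$, acts on the affine space of $\bar k$-representations with dimension vector $d$, which has dimension $\sum_{u\to v}d_ud_v$. Scalars act trivially, so every orbit has smaller dimension than the space. The $k$-points are Zariski dense, so they meet infinitely many orbits. Thus $kQ$ has infinitely many modules with dimension vector $d$, and hence infinitely many indecomposables of dimension at most $\sum d_v$. The Proposition now gives (b).

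*Suppose $k$ is finite.* Let $M$ be a generator-cogenerator for $\Lambda$. Then $M\otimes\bar k$ is a generator-cogenerator for $\bar kQ_1\otimes_{\bar k}\cdots\otimes_{\bar k}\bar kQ_n$, with endomorphism ring $\bar\Gamma=\Gamma\otimes\bar k$. Each $\bar kQ_i$ is representation-infinite by Gabriel's theorem. Since $k$ is perfect, $\bar\Gamma/\operatorname{rad}\bar\Gamma=(\Gamma/\operatorname{rad}\Gamma)\otimes\bar k$. Extending scalars in a projective resolution, and then using the infinite case, gives
$$\operatorname{gldim}\Gamma=\operatorname{pd}_\Gamma(\Gamma/\operatorname{rad}\Gamma)\ge\operatorname{pd}_{\bar\Gamma}(\bar\Gamma/\operatorname{rad}\bar\Gamma)=\operatorname{gldim}\bar\Gamma\ge n+2.$$
This completes the proof of the Theorem. ∎

## Appendix: torsionless-finite algebras

The first, expository part of [R] proves an independent result, which is not used above. For completeness, here is a short proof. I claim no new idea in it: the first step is the Auslander–Bridger argument [AB], without the category of complexes constructed in [R, §1], and the second step is the argument of [R, 4.4].

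A finitely generated module over an artin algebra is *torsionless* if it embeds in a projective module, and *divisible* if it is a quotient of an injective module.

**Theorem.** *Let $\Lambda$ be an artin algebra whose torsionless modules form $\operatorname{add}L$ for some module $L$. Then its divisible modules form $\operatorname{add}K$ for some module $K$, and $\operatorname{gldim}\operatorname{End}(L\oplus K)\le3$. In particular, $\operatorname{repdim}\Lambda\le3$.*

*Proof.* Write $(-)^*=\operatorname{Hom}(-,\Lambda)$. If $f:P_1\to P_0$ is a projective presentation of $U$, then $\operatorname{im}f^*=\Omega\operatorname{Tr}U$. Up to projective summands, this module depends only on $U$ and is additive in $U$.

Let $U$ be a torsionless right module. Then $V=\operatorname{im}f^*\cong P_0^*/U^*$ is a torsionless left module. A surjection $P\to U^*$ with $P$ projective gives a presentation $g:P\to P_0^*$ of $V$, and $g^*$ is the composite
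$$P_0\twoheadrightarrow U\hookrightarrow U^{**}\hookrightarrow P^*.$$
So $U\cong\operatorname{im}g^*$ lies in $\operatorname{add}(\Lambda\oplus\Omega\operatorname{Tr}L)$. There are thus only finitely many indecomposable torsionless right modules, and duality gives $K$.

Put $M=L\oplus K$. Given a module $X$, let $T\subseteq X$ be its largest divisible submodule, and choose $p:L^r\to X$ through which every map $L\to X$ factors. Every map $M\to X$ then factors through $T\oplus L^r\to X$. The kernel of the latter map is isomorphic to $p^{-1}(T)\subseteq L^r$, so it lies in $\operatorname{add}L$. Hence $\operatorname{pd}HX\le1$. Since $H$ is left exact, every finitely generated $\Gamma$-module has a second syzygy of the form $HX$. So $\operatorname{gldim}\Gamma\le3$. ∎
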